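\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Con}[Thm]{Construction}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Act}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\W}{\mathcal W}
\newcommand{\Opencone}{\mathcal O}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}
\title{Generic warped cones: property A or expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a dichotomy for $C^1$--generic actions of a free group on a closed
manifold of dimension at least two. Either the action is amenable, and its
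warped cone has property A, or the action has a strongly ergodic component of
positive volume, and its warped cone contains expanders. No invariant measure
is assumed. We also show that, in every dimension and every class $C^r$ with
$r\ge1$, a generic action is topologically amenable as soon as it is amenable
with respect to volume.
\end{abstract}

This paper decides when the warped cone over a typical smooth action of a free
group has property A, and when it embeds coarsely in Hilbert space.
Roe~\cite{Roe} proved that an amenable action gives a cone with property A.
Sawicki and Wu~\cite{SW} obtained the converse for free actions. Embeddability
is more delicate: Sawicki~\cite{Sa} constructed cones over Cantor sets which
embed without having property A. The known obstructions ask for much more than
non-amenability. Roe's is the failure of the Haagerup property, which says
nothing about free groups. The others are spectral gap~\cite{NS,Vi} and strong
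ergodicity~\cite{LVZ}, which are hard to verify. For smooth actions they are
known mainly under algebraic hypotheses, or under an expansion hypothesis on
volume preserving generators~\cite{DD,DDZ}.

We show that the territory between these two extremes is meagre.
\emph{For a $C^1$--generic action of a free group on a closed manifold of
dimension at least two, either the action is amenable or its warped cone
contains expanders} (Theorem~\ref{main}). So generically Roe's sufficient
condition is necessary, even for coarse embeddability in an $L^p$ space.

There are two difficulties. An action may be non-amenable only because of its
behavior on a null set, and non-amenability with respect to volume does not in
itself produce any expansion. In the first section we measure non-amenability
by a number, the overlap. The second section removes the first difficulty by an
entropy argument, valid in every class $C^r$: non-amenability which survives
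all small perturbations becomes visible to the volume after one of them. In the
third section a random perturbation at a small scale destroys all invariant
fields of measures on cotangent directions. The last section deduces strong
ergodicity and finds the expanders.

These are generic results. They do not decide whether a given cone over a dense
subgroup of a compact Lie group embeds in Hilbert space; see
Remark~\ref{limits}.

\section{The overlap of an action}

Let $M$ be a closed connected Riemannian manifold of dimension $d$ and volume
one. Let $F$ be the free group on $a_1,\dots,a_k$, where $k\ge2$, and put
$S=\{a_i^{\pm1}\}$. We make $F$ a tree by joining $g$ to $sg$ for $s\in S$. An
action $\alpha$ of $F$ is given by the maps $f_i=\alpha(a_i)$, so the $C^r$
actions form the Baire space $\Act^r=\Diff^r(M)^k$; here $1\le r\le\infty$. A
property is \emph{generic} if it holds on a residual set. We write $gx$ for
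$\alpha(g)x$ when the action is understood.

The warped cone $\Opencone_\alpha M$ is $M\times[1,\infty)$ with the largest
metric which is dominated by the cone metric and in which $(x,t)$ and $(sx,t)$
are at most one apart for $s\in S$. The action is \emph{amenable} if there are
continuous maps $\mu^n\colon M\to\Prob(F)$ with
$\sup_x\|g\mu^n_x-\mu^n_{gx}\|\to0$ for each $g$. Norms of measures are total
variation norms.

\begin{Defn}
The \emph{overlap} of $\alpha$ on $\nu\in\Prob(M)$ is
\[ \Theta(\alpha,\nu)=\sum_{i=1}^k\|\nu\wedge f_{i*}\nu\|. \]
Let $\Theta(\alpha)$ be its supremum over all $\nu$, and $\Theta_{\vol}(\alpha)$
its supremum over absolutely continuous $\nu$.
\end{Defn}

If $\varphi_s\ge0$, $s\in S$, are Borel functions with
$\varphi_s(x)+\varphi_{s^{-1}}(sx)\ge1$, then
\begin{equation}\label{dual}
\Theta(\alpha,\nu)\le\int\sum_{s\in S}\varphi_s\,d\nu .
\end{equation}
Moreover $\Theta(\alpha,\nu)$ is the infimum of the right side over continuous
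families with $\varphi_s(x)+\varphi_{s^{-1}}(sx)=1$. It follows that
$\Theta(\alpha,\nu)$ is concave in $\nu$ and jointly upper semicontinuous. So
$\Theta$ is upper semicontinuous on $\Act^r$. On the other hand $\Theta_{\vol}$
is lower semicontinuous, because $\Diff^1(M)$ acts continuously on absolutely
continuous measures.

The next result is a topological form of the fact that a treeable equivalence
relation of cost at most one is amenable~\cite{Ga}. A related test for
non-amenability appears in~\cite{DN}.

\begin{Prop}\label{criterion}
If $\Theta(\alpha)\le1$, then $\alpha$ is amenable. If $\alpha$ is amenable in
Zimmer's sense with respect to volume, then $\Theta_{\vol}(\alpha)\le1$.
\end{Prop}

\begin{proof}
Suppose that $\Theta(\alpha)\le1$. Fix $n$, let $B$ be the ball of radius $n+2$
in $F$, and put $\delta=1/(2n|B|)$. By the minimax theorem there is a
continuous family $\varphi_s\ge0$ with $\varphi_s(x)+\varphi_{s^{-1}}(sx)=1$
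and $\sum_s\varphi_s\le1+\delta$.

For $x\in M$ define a signed measure $p_x$ on $B$. An interior vertex $g$ has
mass $1-\sum_s\varphi_s(gx)$, and a leaf $sg$ attached to $g$ has mass
$\varphi_s(gx)$. Induction from the leaves shows that the total mass is one and
that the part of $B$ beyond any directed edge $(g,sg)$ has mass
$\varphi_s(gx)$. The negative part of $p_x$ has mass at most $1/(2n)$.

Let $\lambda(v,g)$ be the average of the Dirac masses at the first $n$ steps of
the geodesic from $v$ to $g$, where the geodesic stays at $g$ once it arrives.
Put $\mu_x=\sum_gp_x(g)\lambda(e,g)$. This depends only on the masses beyond the
edges in the $n$--ball about $e$. Hence the image of $\mu_{sx}$ under
$g\mapsto gs$ is $\sum_gp_x(g)\lambda(s,g)$. Since
$\|\lambda(e,g)-\lambda(s,g)\|\le2/n$, this image is within $4/n$ of $\mu_x$.
Normalizing the positive part of $\mu_x$ and applying $g\mapsto g^{-1}$ gives
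the required maps.

A Zimmer amenable action admits an equivariant measurable map to the
probability measures on the ends of the tree~\cite[Chapter 4]{Zi}. Let
$\varphi_s(x)$ be the mass of the ends beyond the edge $(e,s)$. Then
$\sum_s\varphi_s=1$ almost everywhere, and \eqref{dual} applies.
\end{proof}

\begin{Example}\label{examples}
A volume preserving action has $\Theta_{\vol}=k$, so all nearby actions have
$\Theta_{\vol}>1$. For a Schottky action on a sphere, and all nearby actions,
there are disjoint closed sets $D_s$ with
$s(M\setminus D_{s^{-1}})\subseteq D_s$. Taking $\varphi_s$ to be the
characteristic function of $D_{s^{-1}}$, we get $\Theta\le1$.
\end{Example}

An overlap greater than one supplies a stationary family of orbit segments
which keep branching.

\begin{Defn}
Let $L$ be a positive integer. An \emph{$L$--branching pair} for $\alpha$
consists of $\nu\in\Prob(M)$ with $\Theta(\alpha,\nu)\ge1+1/L$ and a
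probability measure $P$ on sequences $(x_j,s_j)\in(M\times S)^{\mathbb Z}$ such
that
\begin{itemize}
\item[(i)] $x_{j+1}=s_jx_j$ and $s_{j+1}\ne s_j^{-1}$ almost surely, and $P$ is
invariant under shifting and reversing the path;
\item[(ii)] the law $\nu'$ of $x_0$ satisfies $\nu\le k\nu'$;
\item[(iii)] given $x_0$, each value of $w_j=s_{j-1}\cdots s_0$ has conditional
probability at most $2^{-\lfloor j/L\rfloor}$.
\end{itemize}
These conditions are closed in $(\alpha,\nu,P)$, with the weak-$*$ topology on
measures.
\end{Defn}

\begin{Lemma}\label{branch}
If $\Theta(\alpha,\nu_0)>1+1/L$, then $\alpha$ has an $L$--branching pair with
$\nu'\ll\nu_0$.
\end{Lemma}

\begin{proof}
Write $\nu_0=\psi\lambda$ with $\lambda$ quasi-invariant. The Maharam extension
of $\alpha$ acts on $M\times(0,\infty)$ and preserves the product $m$ of
$\lambda$ with Lebesgue measure. For a set $X$ of finite measure and
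$\omega\in X$ put
\[ \deg\omega=\#\{s\in S:s\omega\in X\},\qquad
e(X)=\sum_i m(X\cap a_iX)=\tfrac12\int_X\deg\,dm. \]
The region $X_0$ under the graph of $\psi$ has $m(X_0)=1$ and
$e(X_0)=\Theta(\alpha,\nu_0)$.

Given $X$, let $A_1$ consist of its points of degree at most one. Let $A_2$
consist of the points lying on a non-backtracking path of $L$ points of degree
two. Let $b$ be the measure of the set of directed edges from $A_2$ to
$X\setminus A_2$. Each such edge is the last of $L$ consecutive directed edges
starting in $A_2$, and is determined by any one of them. So $Lb\le2m(A_2)$.
Deleting $A_1\cup A_2$ lowers $e(X)$ by at most $m(A_1)+m(A_2)+b/2$, and
therefore does not lower $e(X)-(1+1/L)m(X)$.

Repeat the deletion, starting from $X_0$, and let $X$ be the intersection of the
resulting sets. Then $e(X)>(1+1/L)m(X)$. In $X$ every degree is at least two,
and every non-backtracking path of $L$ points contains a point of degree at
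least three.

Let $\nu$ be the normalized projection of $m|_X$; its overlap is at least
$e(X)/m(X)$. Choose a directed edge of $X$ at random according to $m$, and
prolong it in both directions by uniform non-backtracking steps in $X$. The law
of a finite segment has density proportional to the product of $(\deg-1)^{-1}$
over its interior points. Projecting to $M$ we obtain (i) and (iii), and (ii)
holds because $\deg\ge2$ and $e(X)\le km(X)$.
\end{proof}

We also need a transversality statement.

\begin{Lemma}\label{stab}
For a generic action in $\Act^r$, every stabilizer is cyclic, and the
stabilizer of almost every point is trivial.
\end{Lemma}

\begin{proof}
Take a finite connected directed graph with $V$ vertices and $E\ge V$ edges.
Label the edges by the $a_i$, giving distinct labels to edges with the same
initial vertex. Choose disjoint closed coordinate balls $B_v$, one for each
vertex, from a countable base. A \emph{solution} is a choice of $x_v\in B_v$
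with $f_ix_u=x_v$ for each edge $e=(u,v)$ labelled $a_i$.

Precompose each $f_i$ with a small smooth diffeomorphism which, for every such
edge, is translation by $t_e$ on $B_u$. The equations become
$t_e=f_i^{-1}x_v-x_u$. The right sides define a $C^1$ map from an open subset
of $\R^{dV}$ to $\R^{dE}$. For almost every small $t$ there are therefore no
solutions if $E>V$, and finitely many if $E=V$.

So for $E>V$ the absence of solutions is an open and dense condition. For $E=V$
so is the condition that the points occurring in solutions have volume less
than $1/n$. Impose all of these conditions. A point with non-trivial stabilizer
occurs in a solution with $E=V$, and a point with non-cyclic stabilizer in one
with $E>V$.
\end{proof}

\section{Amenability and volume}

\begin{Thm}\label{visible}
Let $d\ge1$ and $1\le r\le\infty$. Let $U\subseteq\Act^r$ be a non-empty open
set on which $\Theta>1+1/L$. Then $U$ contains an action with
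$\Theta_{\vol}>1$.
\end{Thm}

\begin{Cor}\label{zimmer}
A generic action in $\Act^r$ has either $\Theta\le1$ or $\Theta_{\vol}>1$. In
particular, it is amenable if and only if it is Zimmer amenable with respect to
volume.
\end{Cor}

\begin{proof}
The sets $\{\Theta\ge1+2/L,\ \Theta_{\vol}\le1\}$ are closed, and by the theorem
they have empty interior. Now use Proposition~\ref{criterion}, together with
the fact that an amenable action is Zimmer amenable for every quasi-invariant
measure~\cite{AR}.
\end{proof}

The idea of the proof is to perturb the action at random and to average the
measures of large overlap so obtained. An orbit segment remembers the
perturbations that it has passed through, and this forces the average to have
nearly full dimension. We begin by showing that nearly full dimension is
enough.

Divide a smooth triangulation of $M$ into cubes and subdivide dyadically. This
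gives nested Borel partitions $\Q_n$ whose cells are uniformly bi-Lipschitz to
cubes of side $2^{-n}$. For $\nu\in\Prob(M)$, let $\nu_n$ be obtained by
spreading the mass of each cell of $\Q_n$ uniformly over that cell, and put
\[ D_n(\nu)=\sum_{Q\in\Q_n}\nu(Q)\log_2\frac{\nu(Q)}{\vol(Q)}\ \ge0. \]
The entropy of $\Q_n$ with respect to $\nu$ is $nd-D_n(\nu)+O(1)$.

\begin{Lemma}\label{smooth}
Given $\delta>0$ and $\Lambda$, there is $\epsilon>0$ with the following
property. Suppose that the maps $f_i^{\pm1}$ are $C^1$ and
$\Lambda$--Lipschitz, that $\Theta(\alpha,\nu)\ge1+\delta$, and that
$\liminf D_n(\nu)/n\le\epsilon$. Then $\Theta_{\vol}(\alpha)>1$.
\end{Lemma}

\begin{proof}
Implied constants here depend only on $M$, $k$ and $\Lambda$. Fix a large
integer $K$. The difference $D_{n+2K}(\nu)-D_n(\nu)$ is the relative entropy of
$\nu_{n+2K}$ with respect to $\nu_n$. It is at most $3K\epsilon$ for
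arbitrarily large $n$. For these $n$, Pinsker's inequality gives
$\|\nu_{n+2K}-\nu_n\|=O(\sqrt{K\epsilon})$. Put $m=n+K$, and write $\approx$
for an error of norm $O(\sqrt{K\epsilon}+2^{-K})+o(1)$ as $n\to\infty$. Then
$\nu_m\approx\nu_n$. We claim that for $f=f_i$,
\[ (f_*\nu)_m\approx(f_*\nu_{n+2K})_m\approx(f_*\nu_n)_m\approx f_*\nu_n. \]

For the first step, couple $\nu$ and $\nu_{n+2K}$ so that the two points lie in
the same cell of $\Q_{n+2K}$. Their images lie in the same cell of $\Q_m$
unless the image of the second is within $O(2^{-n-2K})$ of the boundary of such
a cell. The exceptional points fill a proportion $O(2^{-K})$ of each cell of
$\Q_n$. So they have $\nu_n$--measure $O(2^{-K})$, and
$\nu_{n+2K}$--measure $O(\sqrt{K\epsilon}+2^{-K})$. The second step is clear.
For the third, let $Q\in\Q_n$. All but a proportion $O(2^{-K})$ of $f(Q)$ is
made up of whole cells of $\Q_m$. On each of these the density of
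$f_*(\vol|_Q)$ varies by $o(1)$, as the Jacobian is continuous. Sum over $Q$.

Finally $\|\nu_m\wedge(f_*\nu)_m\|\ge\|\nu\wedge f_*\nu\|$. Hence
$\Theta(\alpha,\nu_n)>1$ if we take $K$ large, then $\epsilon$ small, and then
$n$ large.
\end{proof}

The following perturbations will be used here and in the next section.

\begin{Con}\label{bumps}
Let $G=SL_d(\R)\ltimes\R^d$ and fix a large ball in $\R^d$. For $b\in G$ near
the identity choose smooth diffeomorphisms $H_b$ of $\R^d$ which agree with $b$
on this ball. We ask that they depend smoothly on $b$, have a common compact
support, and satisfy $H_1=\mathrm{id}$. If $d\ge2$ we take them volume
preserving.\footnote{Write the closed $(d-1)$--form corresponding to the vector
field $\log b$ as $d\omega$, cut off $\omega$, and take the time-one map.}

Fix a finite atlas of volume preserving charts of $M$. For small $\rho$ take a
maximal $\rho$--separated net, and let $p(x)$ be a Borel choice of net point
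within $\rho$ of $x$. Conjugating $H_b$ by a dilation of ratio $\rho$ and by a
chart centered at the net point $p$ gives a diffeomorphism $H_{p,b}$ of $M$. It
is supported within $O(\rho)$ of $p$, and both it and its inverse are affine on
$B(p,3\rho)$. Color the net with boundedly many colors so that supports of the
same color are disjoint. Given parameters $(b_p)$, let $h$ be the composite of
all the $H_{p,b_p}$, taken one color at a time.

Suppose that every $b_p$ is within a small distance $\eta$ of the identity.
Then $h$ moves points by $O(\eta\rho)$ and is $O(\eta)$--close to the identity
in the $C^1$ topology, uniformly in $\rho$. For fixed $\rho$ it tends to the
identity in the $C^\infty$ topology as $\eta\to0$. There is a constant $C_0$,
depending only on $M$, such that the germ of $h^{\pm1}$ at $x$ depends only on
a set of at most $C_0$ parameters, determined by $x$ and attached to net points
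within $C_0\rho$ of $x$. With $p=p(x)$ we can write
\begin{equation}\label{factor}
h^{\pm1}=h''\circ H_{p,b_p}^{\pm1}\circ h',
\end{equation}
where $h'$ and $h''$ do not involve $b_p$, and $h'(x)\in B(p,2\rho)$.
\end{Con}

\begin{proof}[Proof of Theorem~\ref{visible}]
By Lemma~\ref{stab} there is $\alpha=(f_i)\in U$ with cyclic stabilizers. Put
$\delta=1/(2L)$. Take $\epsilon$ from Lemma~\ref{smooth}, for a Lipschitz
constant valid near $\alpha$, and put $q=\delta/(3kC_0)$. We choose, in this
order, a large integer $J$, a large integer $\ell$, a small $\rho$ and a small
$\eta$.

Let $t=(t_{i,p})$ be independent random vectors, uniform in $[-\eta,\eta]^d$,
indexed by the generators and the net points. Let $h_i$ be given by
Construction~\ref{bumps} with the translations $t_{i,p}$ as parameters. The
action $\alpha_t=(f_i\circ h_i)$ lies in $U$. By Lemma~\ref{branch} and the
Borel selection theorem for compact sets, we can choose $L$--branching pairs
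$(\nu_t,P_t)$ for $\alpha_t$ measurably in $t$. Given $t$, draw a path
$(x_j,s_j)$ from $P_t$.

Independently, form a random set $\Sigma$ of indices $(i,p)$ by including each
one with probability $q$. Let $\mathcal F$ be the $\sigma$--algebra generated
by $\Sigma$ and the coordinates of $t$ outside $\Sigma$. Let $\bar t$ be $t$
with its coordinates in $\Sigma$ replaced by zero, and put
\[ \bar\nu=\E(\nu_t\mid\mathcal F),\qquad
\bar\nu'=\E(\nu'_t\mid\mathcal F). \]
We will show that, with positive probability, Lemma~\ref{smooth} applies to the
action $\alpha_{\bar t}\in U$ and the measure $\bar\nu$.

\smallskip
\emph{The overlap.} Let $Y$ be the sum over $i$ of the $\nu_t$--measure of the
set where $\alpha_t(a_i)\ne\alpha_{\bar t}(a_i)$. Since $\Sigma$ is independent
of $t$, we have $\E Y\le kC_0q=\delta/3$. Also
$\Theta(\alpha_{\bar t},\nu_t)\ge1+2\delta-Y$. By concavity and Markov's
inequality,
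\begin{equation}\label{first}
\Theta(\alpha_{\bar t},\bar\nu)\ge1+\delta
\quad\text{with probability at least }2/3.
\end{equation}

\emph{Close returns are rare.} Put $m=(J+1)\ell$. By compactness there is
$\rho_0>0$ with the following property. For every $x$, the elements $g^{-1}g'$
with $|g|,|g'|\le m$ and $d(\alpha(g)x,\alpha(g')x)<\rho_0$ lie in a single
cyclic group $C_x$. Suppose that $0\le j<j'\le m$ and that
$d(x_j,x_{j'})\le(C_0+1)\rho$. If $\rho$ is small this implies that
$w_{j'}=w_jc$ for some non-trivial $c\in C_{x_0}$.

The group $C_{x_0}$ acts on the tree by right multiplication, and the geodesic
from $w_j$ to $w_jc$ meets its axis. As $w_j$ lies between $e$ and $w_{j'}$, it
lies on a geodesic from $e$ to a point of the axis. For given $j$ and $j'$ this
leaves at most two choices of $w_j$, and then at most two of $c$. By (iii), the
points $x_\ell,\dots,x_m$ are more than $(C_0+1)\rho$ apart except with
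probability at most $\sum_{j'\ge\ell}4j'2^{-\lfloor j'/L\rfloor}$.

Each step of the path traverses, in one direction or the other, an edge
$(y,\alpha_t(a_i)y)$. Call $(i,p(y))$ the \emph{key} of the step. Divide the
steps between times $\ell$ and $m$ into $J$ blocks of length $\ell$. When the
points are separated as above, these steps have distinct keys, and the
parameter at the key of one step affects no other. Let $\mathcal E$ be the
event that the points are separated and that each block has a key in $\Sigma$.
The second requirement costs a probability of at most $J(1-q)^\ell$. So we can
arrange that
\begin{equation}\label{choice}
kd\Bigl(1-\frac{J}{J+1}\Pr(\mathcal E)\Bigr)\le\frac\epsilon3 .
\end{equation}

\emph{The dimension.} Implied constants may now depend on everything except
$n$. Let $W$ list the cells of $\Q_n$ containing the $J+1$ points
$x_\ell,x_{2\ell},\dots,x_m$. By stationarity each of these points has
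conditional law $\bar\nu'$ given $\mathcal F$. So
\begin{equation}\label{upper}
H(W\mid\mathcal F)\le(J+1)\bigl(nd-\E D_n(\bar\nu')\bigr)+O(1).
\end{equation}

Let $Z$ record the letters and keys of the steps in the blocks, and whether
$\mathcal E$ occurs. It takes $O(1)$ values. On $\mathcal E$, select in each
block the first step whose key is in $\Sigma$, and let $\tau_1,\dots,\tau_J$ be
the parameters at these keys. Suppose that $Z$, $\Sigma$ and all the other
parameters are known. From the two ends of a block we can follow the path
inwards to the two ends of the selected step. We can then read off its
parameter from \eqref{factor}. All these operations are Lipschitz, so $W$
determines $(\tau_1,\dots,\tau_J)$ to within $O(2^{-n})$.

Thus, on $\mathcal E$, the value of $(W,Z)$ confines $t$ to a set whose
conditional probability given $\mathcal F$ is $O(2^{-ndJ})$. Mutual information
is the expected relative entropy of the conditioned law, so
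\[ H(W\mid\mathcal F)+O(1)\ \ge\ I\bigl((W,Z);t\mid\mathcal F\bigr)
\ \ge\ ndJ\Pr(\mathcal E)-O(1). \]
With \eqref{upper} and \eqref{choice} this gives
$k\,\E D_n(\bar\nu')\le n\epsilon/3+O(1)$. Since $\bar\nu\le k\bar\nu'$, we
have $D_n(\bar\nu)\le kD_n(\bar\nu')+O(1)$. By Fatou's lemma and Markov's
inequality, $\liminf D_n(\bar\nu)/n\le\epsilon$ with probability at least
$2/3$. This event meets the event in \eqref{first}, and Lemma~\ref{smooth}
finishes the proof.
\end{proof}

\section{Actions without invariant fields}

From now on $d\ge2$ and $r=1$. Let $PM$ be the projectivized cotangent bundle.
A $C^1$ diffeomorphism $f$ of $M$ induces a homeomorphism $\hat f$ of $PM$.

\begin{Defn}
An \emph{invariant field} over an invariant measurable set $Y\subseteq M$ is a
measurable family of probability measures $m_x$ on the fibers $P_xM$ such that
$\hat f_{i*}m_x=m_{f_ix}$ for each $i$ and almost every $x\in Y$. Let
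$\W\subseteq\Act^1$ be the set of actions with no invariant field over $M$.
\end{Defn}

\begin{Thm}\label{nofield}
The set $\W$ is open, and its closure contains every action with
$\Theta_{\vol}>1$.
\end{Thm}

We need a lower bound for the growth of certain random matrix products. The
method of bounding an averaged unitary operator goes back to Virtser;
see~\cite{Go}, and also~\cite{GK} for general non-stationary theorems. Let
$SL_d^\pm$ be the group of real matrices of determinant $\pm1$. For a random
$A\in SL_d^\pm$ define an operator on $L^2(\mathbb{RP}^{d-1})$ by
\[ \mathcal L\phi(\xi)=\E\bigl(|A\xi|^{-d/2}\phi([A\xi])\bigr),\qquad|\xi|=1. \]
It is an average of unitaries, since $|A\xi|^{-d}$ is the Jacobian of the
projective action of $A$.

\begin{Lemma}\label{operator}
Suppose that the law of $A$ is at most $C$ times Haar measure on a compact set
$\mathcal K$. Then $\|\mathcal L\|\le\theta_0$, where $\theta_0<1$ depends only
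on $C$ and $\mathcal K$.
\end{Lemma}

\begin{proof}
Fix $\xi$, and put $R=|A\xi|^{-d/2}$ and $\zeta=[A\xi]$. By the Cauchy--Schwarz
inequality,
\[ |\mathcal L\phi(\xi)|^2\le
\E\Bigl(\frac{\E(R\mid\zeta)^2}{\E(R^2\mid\zeta)}\Bigr)\,
\E\bigl(R^2|\phi(\zeta)|^2\bigr). \]
The second factor integrates over $\xi$ to $\|\phi\|^2$. As $SL_d(\R)$ is
transitive on non-zero vectors, $(R,\zeta)$ has a uniformly bounded density,
and $R$ is uniformly bounded. So for some uniform $c>0$ we have
$|R-\E(R\mid\zeta)|\ge c$ with probability at least $1/2$. This bounds the
first factor away from one.
\end{proof}

Fix an action $\alpha=(f_i)$ and a small symmetric neighborhood of the identity
in $G$. Let $\beta=(f_i\circ h_i)$, where the $h_i$ are given by
Construction~\ref{bumps} with all parameters independent and Haar-uniform in
this neighborhood. Choose a Borel field of orthonormal frames for $T^*M$. Let
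$A(g,x)\in SL_d^\pm$ be the matrix by which $\beta(g)$ acts on covectors at
$x$, rescaled to have determinant $\pm1$. Put
\[ \sigma(g,x,\xi)=\log\bigl(|A(g,x)\xi|/|\xi|\bigr). \]
This is a cocycle over the action on $PM$, and $|\sigma(g,x,\xi)|\le C_1|g|$.
In the rest of this section constants do not depend on $\rho$.

\begin{Lemma}\label{growth}
There are $c,C>0$ such that $\E\,\sigma(w,x,\xi)\ge c|w|-C$ for all $w,x,\xi$,
provided that each letter of $w$ is applied using an independent copy of
$\beta$.
\end{Lemma}

\begin{proof}
Consider one letter $s$. We claim that the law of $(\beta(s)x,A(s,x))$ is at
most $C\,\kappa\times\mathrm{Haar}|_{\mathcal K}$. Here $\mathcal K$ is a fixed
compact set, and $\kappa$ is normalized volume on a ball of radius $O(\rho)$
about $\alpha(s)x$. Indeed, the pairs $(y,A)$ form the bundle of coframes of
unit volume. A diffeomorphism acts on this bundle and distorts
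$\vol\times\mathrm{Haar}$ only by its Jacobian on $M$. Fix all parameters
except the one displayed in \eqref{factor}. The group $G$ acts simply
transitively on the oriented unit volume coframes of $\R^d$, so the middle
factor produces a coframe whose law has density $O(\rho^{-d})$. The remaining
maps have bounded Jacobian. This proves the claim.

Let $n=|w|$, and let $(y_j,A_j)$ be the point and the matrix produced by the
$j$th letter. Given all the $y_j$, the $A_j$ are independent, and the law of
$A_j$ depends only on $y_{j-1}$ and $y_j$. Let $\mathcal L_j$ be the
corresponding operator. Given $y_{j-1}$, with probability at least $1/2$ the
point $y_j$ falls where its density with respect to $\kappa$ is at least $1/2$.
Lemma~\ref{operator} then applies to $\mathcal L_j$. Hence
$\E(\|\mathcal L_j\|\mid y_{j-1})\le\theta$ for a constant $\theta<1$. So for
every value of $y_1$,
\[ \int\E\,|A_n\cdots A_2\zeta|^{-d/2}\,d\zeta
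=\E\langle\mathcal L_2\cdots\mathcal L_n1,1\rangle\le\theta^{n-1}. \]
By the claim, the law of $(y_1,[A_1\xi])$ is at most a constant times
$\kappa\times d\zeta$. Therefore $\E|A_n\cdots A_1\xi|^{-d/2}=O(\theta^n)$ for
unit $\xi$. Apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nofield}]
An invariant field over $M$ amounts to a measure $m$ on $PM$ which projects to
$\vol$ and satisfies $\hat f_{i*}m=J_im$, where $J_i$ is the continuous density
of $f_{i*}\vol$. These equations pass to limits, and the measures form a
compact set. So $\W$ is open.

Let $\Theta_{\vol}(\alpha)>1$. This condition is open, so by Lemma~\ref{stab} we
may assume that almost every stabilizer is trivial. The actions $\beta$ are as
close to $\alpha$ as we please if the neighborhood in $G$ and the scale $\rho$
are small. It suffices to show that for all small $\rho$ one of them lies in
$\W$.

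Take an $L$--branching pair for $\alpha$ with $\nu'$ absolutely continuous, and
a large integer $T$. For $|w|=T$ let $\pi_w(x)$ be the conditional probability
that $w_T=w$ given $x_0=x$. Put
\[ I(\beta)=\int\min_\xi\sum_{|w|=T}\pi_w(x)\,\sigma(w,x,\xi)\,d\nu'(x). \]

Suppose first that $\beta$ has an invariant field. Put
$u_w(x)=\int\sigma(w,x,\xi)\,dm_x(\xi)$, so that
$u_{w^{-1}}(\beta(w)x)=-u_w(x)$. Pairing $w$ with $w^{-1}$, we get
\[ I(\beta)\le\sum_w\int u_w\pi_w\,d\nu'
\le C_1T\sum_w\bigl\|\beta(w)_*(\pi_w\nu')-\pi_{w^{-1}}\nu'\bigr\|. \]
By (i) we have $\alpha(w)_*(\pi_w\nu')=\pi_{w^{-1}}\nu'$. The $h_i$ preserve
volume and tend uniformly to the identity as $\rho\to0$, so they tend strongly
to the identity on $L^1(M)$. For fixed $T$ the right side therefore tends to
zero with $\rho$, uniformly in the parameters.

It remains to prove that $\E I(\beta)\ge cT/4$ when $T$ is large and $\rho$ is
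small. Fix $x$ with trivial stabilizer. For $|g|\le T$ the point $\beta(g)x$ is
within $O_T(\rho)$ of $\alpha(g)x$. So for small $\rho$, when we compute the
$\beta$--orbit of $x$, different edges of the $T$--ball in $F$ use disjoint,
non-random sets of parameters.

Put $T'=\lfloor\gamma T\rfloor$, where $\gamma>0$ is a small constant. Fix
$\xi$, and condition on the parameters used by the $T'$--ball. Group the words
$w$ according to their first $T'$ steps $u$, so that
\[ \sum_w\pi_w(x)\,\sigma(w,x,\xi)=\sum_u q_uZ_u. \]
Here $q_u$ is the total weight of the group, and $Z_u$ is the weighted average
of $\sigma$ over it. The $Z_u$ are conditionally independent and bounded by
$C_1T$. By Lemma~\ref{growth} their means are at least
$c(T-T')-C-C_1T'\ge3cT/4$. By (iii), $q_u\le2^{-\lfloor T'/L\rfloor}$.
Hoeffding's inequality shows that the sum is at least $cT/2$ except with
probability $\exp(-c'2^{\lfloor T'/L\rfloor})$, where $c'>0$ is a constant.

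The sum is $e^{O(T)}$--Lipschitz in $\xi$. So its minimum is determined to
within one by its values at $e^{O(T)}$ fixed directions. The probability just
found is doubly exponentially small in $T$. Hence the expected minimum is at
least $cT/3$ once $T$ exceeds a bound which does not depend on $x$. As
$\rho\to0$ this applies to a set of $x$ whose $\nu'$--measure tends to one.
The estimate for $\E I(\beta)$ follows.
\end{proof}

\section{Expanders in warped cones}

Oscillating functions which are almost invariant leave an invariant measure on
cotangent directions. For smooth volume preserving actions, a spectral form of
this principle is due to DeWitt and Dolgopyat~\cite{DD}. We use the defect
measures of G\'erard and Tartar~\cite{Ge,Ta}. To handle maps which are only
$C^1$ we use the naturality of the Hodge projection, an idea familiar
from~\cite{CST}.

\begin{Lemma}\label{defect}
Let $\alpha\in\Act^1$, and let $u_n$ be uniformly bounded real functions
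supported in a measurable set $Y$. Suppose that $u_n\to0$ weakly but not
strongly in $L^2(M)$, and that $\|u_n\circ f_i-u_n\|_2\to0$ for each $i$. Then
some invariant subset of $Y$ of positive volume carries an invariant field.
\end{Lemma}

\begin{proof}
Let $\Psi$ be the norm closure of the classical pseudodifferential operators of
order zero on $L^2(M)$. The symbol identifies $\Psi$ modulo the compact
operators with $C(S^*M)$. Along a subsequence,
$A\mapsto\lim\langle Au_n,u_n\rangle$ is a non-zero positive functional which
vanishes on the compact operators. It is given by a measure on $S^*M$, whose
image on $PM$ we call $m$. The projection of $m$ to $M$ is the weak limit of
$u_n^2\vol$. So it equals $\psi\vol$, where $\psi$ is bounded, non-zero and
supported in $Y$.

Let $f=f_i$ and $Uu=u\circ f$. We claim that if $A\in\Psi$ has symbol
$\chi\in C(PM)$, then $UAU^{-1}$ belongs to $\Psi$ and has symbol
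$\chi\circ\hat f$. Conjugation by $U$ preserves the compact operators, so the
$\chi$ for which this is true form a closed unital subalgebra.

For a continuous Riemannian metric $q$, let $\Pi_q$ be the orthogonal
projection of the square integrable $1$--forms onto the closure of the exact
ones. When $q$ is smooth this is pseudodifferential, and its symbol at $\xi$ is
the $q$--orthogonal projection onto $\xi$. The range of $\Pi_q$ does not depend
on $q$, so $\Pi_q$ is norm continuous under uniform convergence of metrics. It
follows that for continuous $q$ and continuous real $1$--forms
$\omega,\omega'$, the operator
\[ A_{q,\omega,\omega'}\,u=q\bigl(\Pi_q(u\omega),\omega'\bigr) \]
belongs to $\Psi$ and has symbol $q(\omega,\xi)q(\omega',\xi)/q(\xi,\xi)$.
Pullback by $f$ preserves the closure of the exact forms. Hence
$UA_{q,\omega,\omega'}U^{-1}=A_{f^*q,f^*\omega,f^*\omega'}$, and the claim
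holds for these symbols. They separate the points of $PM$, so the
Stone--Weierstrass theorem gives it in general.

Let $J$ be the density of $f_*\vol$. Almost invariance gives
\[ \int\chi\circ\hat f\,dm=\lim\langle UAu_n,Uu_n\rangle
=\lim\langle JAu_n,u_n\rangle=\int J\chi\,dm. \]
Thus $\hat f_*m=Jm$. So $\psi$ is invariant, and the conditional measures of
$m$ form an invariant field over $\{\psi>0\}$.
\end{proof}

The action on an invariant set $Y$ is \emph{strongly ergodic} if every sequence
of sets $A_n\subseteq Y$ with $\sum_i\vol(f_iA_n\mathbin\triangle A_n)\to0$
satisfies $\vol(A_n)\vol(Y\setminus A_n)\to0$.

\begin{Prop}\label{strong}
Every action in $\W$ is strongly ergodic on some invariant set of positive
volume.
\end{Prop}

\begin{proof}
Invariant fields can be patched over countable unions, so there is an invariant
set of maximal volume which carries one. Its complement $Y_0$ has positive
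volume. Consider a uniformly bounded, almost invariant sequence of functions on
$Y_0$. Any weak limit of it is invariant. Subtracting this limit and applying
Lemma~\ref{defect}, we see that the sequence is relatively compact in $L^2$.

The algebra of invariant subsets of $Y_0$ therefore has an atom $Y$, for
otherwise there would be an orthogonal sequence of invariant functions with
values $\pm1$. Any almost invariant sequence of subsets of $Y$ has a
subsequence converging in measure to an invariant subset. That subset is null
or conull in $Y$.
\end{proof}

\begin{Defn}
A metric space $X$ \emph{contains expanders} if there are a bounded degree
expander sequence $G_n$ and uniformly Lipschitz maps $G_n\to X$ such that the
inverse image of any $R$--ball has cardinality bounded in terms of $R$.
\end{Defn}

Such a space has no coarse embedding in $L^p$ for any $1\le p<\infty$, by the
Poincar\'e inequalities for expanders; see~\cite{NY}. The following is a case
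of the work of Vigolo~\cite{Vi} and of Li, Vigolo and Zhang~\cite{LVZ}. We
include the short proof.

\begin{Prop}\label{expanders}
If a $C^1$ action is strongly ergodic on an invariant set $Y$ of positive
volume, then its warped cone contains expanders.
\end{Prop}

\begin{proof}
Let $V_n$ be the set of cells of $\Q_n$ having at least half their volume in
$Y$. Their union converges to $Y$ in measure. Join $Q$ to $Q'$ if some $f_iQ$
meets $Q'$. These graphs have bounded degree. Send each cell to its center, at
height $2^n$ in the cone. This map is uniformly Lipschitz. A warped ball of
given radius is covered by boundedly many unwarped sets of bounded diameter
\cite[proof of Proposition 1.10]{Roe}, so it contains boundedly many centers.

The cells have comparable volumes. So strong ergodicity gives $c>0$ such that,
for large $n$, the edge boundary satisfies $|\partial A|\ge c|V_n|$ whenever
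$\frac14\le|A|/|V_n|\le\frac34$. Choose a maximal set $A$, possibly empty, with
$|A|<|V_n|/4$ and $|\partial A|\le c|A|$. Let $G_n$ be the graph induced on
$V_n\setminus A$. Suppose that a non-empty set $B$, comprising at most half of
$G_n$, had at most $c|B|$ boundary edges in $G_n$. Then
$|\partial(A\cup B)|\le c|A\cup B|$ and $|A\cup B|\le\frac34|V_n|$. This forces
$|A\cup B|<|V_n|/4$, contrary to maximality. So the $G_n$ are expanders.
\end{proof}

We can now assemble the main result.

\begin{Thm}\label{main}
Let $M$ be a closed connected manifold of dimension at least two, and let $F$
be a free group of finite rank at least two. A generic $C^1$ action $\alpha$ of
$F$ on $M$ satisfies exactly one of the following.
\begin{itemize}
\item[\rm(a)] The action is amenable, and $\Opencone_\alpha M$ has property A.
\item[\rm(b)] Every action $\beta$ in a $C^1$ neighborhood of $\alpha$ is
strongly ergodic on an invariant set of positive volume, and
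$\Opencone_\beta M$ contains expanders.
\end{itemize}
\end{Thm}

\begin{proof}
By Corollary~\ref{zimmer}, a generic action has $\Theta\le1$ or
$\Theta_{\vol}>1$. In the first case it is amenable by
Proposition~\ref{criterion}. The warped cone of an amenable Lipschitz action on
a compact manifold has property A \cite[Theorem 3.4]{Roe}, so (a) holds.

By Theorem~\ref{nofield}, the set $\{\Theta_{\vol}>1\}\setminus\W$ is nowhere
dense. So in the second case a generic action lies in the open set $\W$, and
(b) follows from Propositions~\ref{strong} and~\ref{expanders}. The two
alternatives exclude each other, because property A implies coarse
embeddability in Hilbert space~\cite{Yu}.
\end{proof}

\begin{Cor}
For a generic action as above, the following are equivalent:
\begin{itemize}
\item[\rm(i)] the action is amenable;
\item[\rm(ii)] it is Zimmer amenable with respect to volume;
\item[\rm(iii)] its warped cone has property A;
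\item[\rm(iv)] its warped cone embeds coarsely in Hilbert space;
\item[\rm(v)] its warped cone embeds coarsely in $L^p$ for some
$1\le p<\infty$;
\item[\rm(vi)] its warped cone does not contain expanders.
\end{itemize}
In particular, the actions whose cones embed in Hilbert space without having
property A form a meagre set.
\end{Cor}

By Example~\ref{examples}, alternative (b) holds on a non-empty open set of
actions on every $M$, and on spheres so does (a). Genericity cannot be dropped:
the trivial action of $F$ is not amenable, yet its cone has property A.

\begin{Rmk}\label{limits}
The restrictions $r=1$ and $d\ge2$ enter only through Theorem~\ref{nofield}. We
have not proved the dichotomy for $r\ge2$, or on the circle. Translation
actions on compact Lie groups have invariant fields, so they lie outside $\W$.
In dimension at least two they are $C^1$ limits of actions in $\W$, but this
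says nothing about their own cones. Whether the cone over a dense non-amenable
subgroup of a compact Lie group can embed in Hilbert space is tied to the
spectral gap problem for such subgroups, and is not settled here.
\end{Rmk}

\end{document}
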